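\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Polarised Calabi--Yau 3-folds]{Sharp volume and birationality bounds for polarised Calabi--Yau 3-folds with two sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
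Let $L$ be a big Weil divisor on a Calabi--Yau 3-fold with canonical singularities, and suppose that $h^0(L)\ge 2$. We prove that $\vol(L)\ge\frac1{168}$ and that $|mL|$ is birational for all $m\ge 42$. Both bounds are sharp, and we determine the section rings of minimal volume. For $h^0(L)\ge3$ we prove the Noether inequality $\vol(L)\ge\frac1{42}(3h^0(L)-7)$, which is sharp for every value of $h^0(L)$. We also give sharp bounds in all dimensions, and an application to a conjecture of Esser, Totaro and Wang.
\end{abstract}
\maketitle

\section{\bf Introduction}

A Calabi--Yau variety has no preferred linear system, so its explicit birational geometry is the study of a variety together with a divisor. In this paper a {\it polarised Calabi--Yau $n$-fold} is a pair $(X,L)$, where $X$ is a complex projective $n$-fold with canonical singularities and $K_X\sim_{\bQ}0$, and $L$ is a big integral Weil divisor on $X$. Its section ring and its volume are
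$$R(X,L):=\bigoplus_{m\ge0}H^0(X,mL),\qquad \vol(L):=\limsup_{m\to\infty}\frac{n!\,h^0(X,mL)}{m^n}.$$
If $L$ is nef and Cartier, the volume is an integer. In general it is a rational number which can be extremely small, even for a line bundle on a smooth 3-fold. The smallest known value in dimension 3 is $\frac1{498240036}$, attained by $\cO(1)$ on $X_{3486}\subset\bP(41,42,498,1162,1743)$. Esser, Totaro and Wang \cite{ETW} conjecture that this is the minimum.

\begin{defn}
Let $\varphi_m$ be the rational map given by $|mL|$. The {\it stability index} $n_0(L)$ is the least integer such that $\varphi_m$ is birational onto its image for all $m\ge n_0(L)$.
\end{defn}

\begin{question}\label{Q}
For polarised Calabi--Yau 3-folds with a given value of $h^0(L)$, what is the smallest volume, and what is the largest stability index?
\end{question}

\begin{setup}{\bf Known results.}
(1) Birkar \cite[Corollary 1.4]{Bir} proved that $n_0(L)$ is bounded in each dimension. Hence $\vol(L)$ has a positive lower bound. His constants are not explicit.

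(2) If $X$ is a 3-fold with {\it terminal} singularities and $L$ is {\it nef}, then $n_0(L)\le17$ by Jiang \cite{Jiang}. Our situation cannot be reduced to this one, since making $L$ nef creates curves of singularities.

(3) Zhu \cite{Zhu1,Zhu2} gave explicit bounds in every dimension $n$ when $L$ is nef and $|lL|$ has an image of dimension at least $n-1$, for a given $l$. For a 3-fold with $h^0(L)\ge2$, this leaves open the case in which $|L|$ is composed with a pencil.

(4) For log canonical 3-folds of general type, Liu \cite{Liu} obtained Noether type inequalities from the minimal volume $\frac1{143}$ of log surfaces with positive geometric genus.
\end{setup}

We answer Question \ref{Q} for every value $h^0(L)\ge2$. The cases $h^0(L)\le1$ remain open.

\begin{thm}\label{main}
Let $(X,L)$ be a polarised Calabi--Yau 3-fold with $h:=h^0(X,L)\ge2$. Then

(1) $\vol(L)\ge\frac1{168}$ and $n_0(L)\le42$, and both bounds are attained with $h=2$;

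(2) $\vol(L)=\frac1{168}$ if and only if $R(X,L)$ is the graded coordinate ring of a hypersurface $X_{84}\subset\bP(1,1,12,28,42)$;

(3) if $h\ge3$, then
$$\vol(L)\ge\frac{3h-7}{42}\quad\text{and}\quad n_0(L)\le21,$$
and both bounds are attained for every $h\ge3$.
\end{thm}

The first two statements are a case of a theorem in arbitrary dimension.

\begin{thm}\label{nfold}
Let $(X,L)$ be a polarised Calabi--Yau $n$-fold with $n\ge3$ and $\dim\varphi_1(X)\ge n-2$. Put $\sigma:=n-1$. Then

(1) $\vol(L)\ge\frac1{42\sigma^2}$ and $n_0(L)\le21\sigma$, and both bounds are sharp;

(2) $\vol(L)=\frac1{42\sigma^2}$ if and only if $R(X,L)$ is the graded coordinate ring of a hypersurface
$X_{42\sigma}\subset\bP(1,\dots,1,6\sigma,14\sigma,21\sigma)$, where the weight $1$ occurs $\sigma$ times.
\end{thm}

For the volume estimate, the sections need not have degree one. Let $c_d$ be the infimum of $(K_V+\Delta)^d$ over all $d$-dimensional projective log canonical pairs $(V,\Delta)$ with $K_V+\Delta$ ample and with coefficients in $\{1-\frac1m\mid m\ge1\}\cup\{1\}$. One has $c_0=1$ and $c_1=\frac1{42}$, and $c_d>0$ for all $d$ by \cite[Theorem 1.3]{HMX}.

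\begin{thm}\label{weights}
Let $(X,L)$ be a polarised Calabi--Yau $n$-fold. Assume that $R(X,L)$ contains algebraically independent homogeneous elements of positive degrees $a_0,\dots,a_k$, where $0\le k\le n-1$. Then
$$\vol(L)\ge c_{n-k-1}\cdot\frac{\gcd(a_0,\dots,a_k)}{a_0\cdots a_k\,(a_0+\dots+a_k)^{n-k}}.$$
\end{thm}

For $k=n-2$, equality holds for the conjectural minimiser of \cite{ETW} in every dimension. In the last section we deduce the conjecture for all 3-folds whose section ring has two algebraically independent elements of degree at most $42$.

The proofs compare the restriction of $L$ to a general fibre with an adjoint divisor of that fibre, and then lift sections by a vanishing theorem. For canonical pencils on 3-folds of general type, such a comparison is due to Koll\'ar \cite{Kol} and, in sharper form, to M.~Chen \cite{Chen}. Here the canonical divisor of the fibre may be trivial. We use instead the log canonical divisor given by the reduced base locus. Its volume is controlled by adjunction to a boundary component, and this is where the Hurwitz number $42$ comes from.

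\medskip
{\bf Notations}
\begin{tabbing}
aaaaaaaaaaaaaaaa \= \kill
$\sim$, $\sim_{\bQ}$, $\equiv$ \> linear, $\bQ$-linear and numerical equivalence\\
$\up{\cdot}$, $\lfloor\cdot\rfloor$ \> round up and round down of a $\bQ$-divisor\\
$N_F$ \> the restriction of a $\bQ$-divisor $N$ to $F$\\
lc, snc \> log canonical, simple normal crossing\\
very general \> outside a countable union of proper closed subsets
\end{tabbing}

\section{\bf The general fibre and the proof of Theorem \ref{weights}}

\begin{setup}\label{known}{\bf Known theorems.}
Let $Y$ be a smooth projective variety and $D$ a reduced snc divisor on $Y$. We use the following results.

(1) (Popa--Schnell \cite[Variant 1.6]{PS}.) For a morphism $\psi:Y\to\bP^k$ and any $m\ge1$, the sheaf $\psi_*\cO_Y(m(K_Y+D))\otimes\cO(m(k+1))$ is globally generated.

(2) (Campana, Fujino \cite[Theorem 1.1]{Fuj}.) For a fibration $q:Y\to B$ onto a smooth curve of genus $b$ and any $m\ge1$, the vector bundle $q_*\cO_Y(m(K_{Y/B}+D))$ is weakly positive, that is, nef. By Serre duality, its twist by any divisor of degree at least $2b$ is globally generated.

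(3) (Kawamata--Viehweg.) Let $N$ be an integral divisor with $N\equiv Q+\Delta$, where $Q$ is a nef and big $\bQ$-divisor and $\Delta$ has snc support and coefficients in $[0,1)$. Then $H^i(Y,K_Y+N)=0$ for $i>0$. On a surface the snc condition is not needed \cite[Theorem 5.1]{Sak1}.

(4) (\cite{BCHM}.) A projective klt variety has a small $\bQ$-factorialisation. A projective klt pair with big log canonical divisor has a log canonical model.
\end{setup}

\begin{setup}{\bf Reduction to the ample case.}
Passing to a small $\bQ$-factorialisation does not change $R(X,L)$. Choose an effective $L'\sim_{\bQ}L$. For a small rational $\eta>0$ the pair $(X,\eta L')$ is klt, and $K_X+\eta L'\sim_{\bQ}\eta L$. Its log canonical model $X^c$ is a birational contraction of $X$. So $K_{X^c}\sim_{\bQ}0$, the contraction is crepant, and $X^c$ is canonical. The push-forward of $L$ is an ample $\bQ$-Cartier integral divisor with the same section ring. From now on we assume that $L$ is ample, so that $\vol(L)=L^n$.
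\end{setup}

\begin{setup}\label{setting}{\bf Setting.}
Let $f_0,\dots,f_k\in R(X,L)$ be algebraically independent and homogeneous of positive degrees $a_0,\dots,a_k$, with $k\le n-1$. Put
$$\sigma:=a_0+\dots+a_k,\qquad r:=n-k.$$
We regard $f_i$ as a rational function with $\divi(f_i)+a_iL\ge0$. Choose roots $\xi_i$ with $\xi_i^{a_i}=f_i$, and let $\rho:\widetilde X\to X$ be the normalisation of $X$ in the field $\bC(X)(\xi_0,\dots,\xi_k)$. Then $\deg\rho\le a_0\cdots a_k$. Put $\widetilde L:=\rho^*L$. The divisors $G_i:=\divi(\xi_i)+\widetilde L$ are integral and effective.

Adjoin the roots one at a time. In codimension one, the extension given by $\xi_i$ is ramified only along $G_i$, and its ramification indices are at most $a_i$. So the ramification divisor of $\rho$ satisfies
\begin{equation}\label{ram}
\mathrm{Ram}(\rho)\le\sum_{i=0}^k(a_i-1)G_i.
\end{equation}

Take a projective resolution $\pi:Y\to\widetilde X$ such that

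(i) $\psi:=(\xi_0:\dots:\xi_k):Y\to\bP^k$ is a morphism;

(ii) the exceptional divisors and the components of all the $\pi^*G_i$ form an snc divisor.

The morphism $\psi$ is surjective, by algebraic independence. Let $M_i$ be the pull-back of the $i$-th coordinate hyperplane, and put $M:=M_0$ and $H:=\pi^*\widetilde L$. The $M_i$ have no common component. Hence
$$\pi^*G_i=M_i+Z,\qquad H\sim_{\bQ}M+Z,$$
where $Z$ is an effective $\bQ$-divisor independent of $i$, and $\pi_*Z$ is integral. Let $D$ be the reduced divisor consisting of the components of $Z$ and all $\pi$-exceptional divisors. Then $\pi_*D\le\pi_*Z$.

Fix $I>0$ with $IK_X\sim0$. Since $X$ is canonical, a generator of $\cO_X(IK_X)$ pulls back to a regular $I$-canonical form on $Y$. Let $IE$ be its divisor. Then
$$IK_Y\sim IE,\qquad E\ge0,\qquad \pi_*E=\mathrm{Ram}(\rho).$$
By \eqref{ram}, each component of $E$ lies in $D$ or in some $M_i$.

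Finally, $F$ denotes any connected component of a very general fibre of $\psi$. It is smooth of dimension $r$ and disjoint from all the $M_i$. When all $a_i=1$, we have $\widetilde X=X$, and $E$ is $\pi$-exceptional.
\end{setup}

\begin{defn}
Let $V$ be a smooth projective variety of positive dimension and $\Delta$ a reduced snc divisor on it. We call $(V,\Delta)$ {\it admissible} if $\Delta$ is big and $K_V$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor supported in $\Delta$.
\end{defn}

The pair $(F,D_F)$ is admissible. Indeed $K_F\sim_{\bQ}E_F$, the divisor $Z_F\sim_{\bQ}H_F$ is nef and big, and both $E_F$ and $Z_F$ are supported in $D_F$.

\begin{lem}\label{logvol}
One has $\vol(K_F+D_F)\ge c_{r-1}$.
\end{lem}
\begin{proof}
The divisor $K_F+D_F\sim_{\bQ}E_F+D_F$ is big. For a small rational $\eta>0$, the boundary $D_F-\eta(E_F+D_F)$ is effective and klt, and its log canonical divisor is $\bQ$-linearly equivalent to $(1-\eta)(K_F+D_F)$. By \ref{known}(4), the pair $(F,D_F)$ has a log canonical model $(F^c,D^c)$.

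The ample divisor $K_{F^c}+D^c$ is $\bQ$-linearly equivalent to $E^c+D^c$, where $E^c\ge0$ is supported in $D^c$. Thus $D^c\ne0$. Let $V$ be the normalisation of a component of $D^c$. By adjunction, $(K_{F^c}+D^c)|_V=K_V+\Delta$, where $(V,\Delta)$ is lc and the coefficients of $\Delta$ are of the form $1-\frac1m$ or $1$ (see \cite[Sections 3.3 and 4.1]{Kol13}). Therefore
$$\vol(K_F+D_F)=(K_{F^c}+D^c)^{r-1}\cdot(E^c+D^c)\ge(K_V+\Delta)^{r-1}\ge c_{r-1}.\qedhere$$
\end{proof}

\begin{lem}\label{compare}
Let $N$ be an integral divisor on $Y$ and $s>0$ a rational number. Assume that

(a) $s\widetilde L-\pi_*N$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor;

(b) for very general $F$, one has $N_F\sim K_F+D_F$, and the restriction $H^0(Y,mN)\to H^0(F,mN_F)$ is surjective for all $m\ge1$.

Then the following hold for very general $F$.

(1) $(sH_F)^r\ge\vol(K_F+D_F)$.

(2) If $K_F+D_F\sim_{\bQ}A+\Sigma$ with $A$ nef and big and $\Sigma\ge0$, then $sH_F-A$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor.
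\end{lem}
\begin{proof}
Choose an effective $\Xi_0\sim_{\bQ}s\widetilde L-\pi_*N$. Then $\pi_*N+\Xi_0$ is $\bQ$-Cartier. Put $\Xi:=\pi^*(\pi_*N+\Xi_0)-N$, so that $sH\sim_{\bQ}N+\Xi$. For every effective $W'\sim_{\bQ}N$ we have
$$W'+\Xi=\pi^*(\pi_*W'+\Xi_0)\ge0.$$
By (b), every effective $W\sim_{\bQ}K_F+D_F$ is the restriction of such a $W'$. Hence $W+\Xi_F\ge0$ for all these $W$. For divisible $m$ this gives an injection $H^0(F,m(K_F+D_F))\to H^0(F,msH_F)$, which proves (1).

In (2), take $W=A'+\Sigma$ with $0\le A'\sim_{\bQ}A$. Since $A$ is nef and big, the coefficient of any given prime divisor in $A'$ can be made arbitrarily small. So $\Sigma+\Xi_F\ge0$, and this divisor is $\bQ$-linearly equivalent to $sH_F-A$.
\end{proof}

\begin{prop}\label{key}
The conclusions of Lemma \ref{compare} hold with $s=\sigma$. If the general fibre of $\psi$ has $a$ connected components, then
\begin{equation}\label{volume}
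L^n\ge\frac{a\,c_{r-1}}{a_0\cdots a_k\,\sigma^r}.
\end{equation}
\end{prop}
\begin{proof}
Take $N:=K_Y+D+M_0+\dots+M_k$. Condition (b) follows from \ref{known}(1) and generic base change. By \eqref{ram},
$$\pi_*\Big(E+D+\sum_iM_i\Big)\le\sum_i(a_i-1)G_i+\pi_*Z+\sum_i\pi_*M_i\le\sum_ia_iG_i\sim\sigma\widetilde L.$$
This is condition (a). Since $H$ and $M$ are nef and $H-M\sim_{\bQ}Z\ge0$, we get
$$\deg\rho\cdot L^n=H^n\ge H^r\cdot M^k=\sum_FH_F^r\ge\frac{a\,c_{r-1}}{\sigma^r}.$$
Here $F$ runs over the components of a very general fibre, and the last step uses Lemmas \ref{logvol} and \ref{compare}.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{weights}.}
Put $g:=\gcd(a_0,\dots,a_k)$. The given elements lie in $R(X,gL)$, where they have degrees $a_i/g$. Applying \eqref{volume} to $gL$ gives
$$g^nL^n\ge\frac{g^{k+1+r}\,c_{r-1}}{a_0\cdots a_k\,\sigma^r}.$$
Since $k+r=n$, this is the assertion.\qed
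\end{setup}

We finish this section by lifting sections from the fibre.

\begin{setup}\label{lift}{\bf Lifting sections.}
Assume that $k\ge1$ and all $a_i=1$, so that $\sigma=k+1$. Dividing by $f_0^m$, we identify $H^0(X,mL)$ with the space of rational functions $H^0(X,mG_0)$. For $m>k$ put
$$J_m:=mM+\up{(m-k)Z+E}.$$
Since $\pi_*J_m\le mG_0$, we have $H^0(Y,J_m)\subset H^0(X,mG_0)$. For $1\le j\le k$,
$$J_m-jM-K_Y\equiv(m-k)H+(k-j)M+\Delta_m,$$
where $\Delta_m$ is supported in $D$ and has coefficients in $[0,1)$. So $H^j(Y,J_m-jM)=0$ by \ref{known}(3). A general fibre of $\psi$ is a complete intersection of $k$ members of $|M|$. Its Koszul complex shows that
\begin{equation}\label{onto}
H^0(Y,J_m)\longrightarrow\bigoplus_FH^0(F,J_m|_F)
\end{equation}
is surjective, the sum being over the components of that fibre. Moreover
\begin{equation}\label{restr}
J_m|_F=\up{(m-k)Z_F+E_F}\equiv K_F+(m-k)H_F+\Delta_m|_F.
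\end{equation}

The functions $f_i/f_0$ lie in $H^0(X,mG_0)$, so $\psi$ factors through $\varphi_m$. Together with \eqref{onto}, this shows that {\it $\varphi_m$ is birational as soon as $|J_m|_F|$ is birational for every component $F$ of a very general fibre.}

For example, let $r=1$. Then $\deg H_F\ge\frac1\sigma$ by Lemma \ref{logvol} and Proposition \ref{key}. For $m\ge3\sigma$ the divisor $J_m|_F-K_F$ has degree greater than $2$, so $J_m|_F$ is very ample. Hence $n_0(L)\le3\sigma$ in this case (compare \cite{Zhu1}).
\end{setup}

\section{\bf The case of surface fibres and the proof of Theorem \ref{nfold}}

\begin{setup}\label{surf}{\bf Set up for admissible surfaces.}
Let $(F,D_F)$ be an admissible pair of dimension 2. Then $\kappa(F)\ge0$. Let $\varepsilon:F\to F_0$ be the morphism to the minimal model and put $D_0:=\varepsilon_*D_F$, which is a big divisor. Every effective $\bQ$-divisor $\bQ$-linearly equivalent to $K_F$ contains all $\varepsilon$-exceptional curves, so these curves lie in $D_F$. Consequently, if $\Theta\ge0$ is supported in $D_0$ and $(F_0,\Theta)$ is lc, then
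\begin{equation}\label{below}
K_F+D_F\ge\varepsilon^*(K_{F_0}+\Theta).
\end{equation}

We call an irreducible curve {\it moving} if it belongs to an algebraic family of curves covering the surface. Every irreducible curve through a very general point is moving. A moving curve is nef, and it is algebraically equivalent to an effective divisor through any prescribed point. We also recall that on a smooth surface a boundary of multiplicity at most $1$ at every point is lc, and that a convex combination of lc boundaries is lc.

A {\it configuration $T_{p_1,p_2,p_3}$} is an snc tree of smooth rational $(-2)$-curves, made of a central curve $\Gamma_0$ and three chains of $p_1-1$, $p_2-1$ and $p_3-1$ curves attached to it. Let $\Theta_{p_1,p_2,p_3}$ be the divisor with coefficient $1$ on $\Gamma_0$ and coefficient $1-\frac j{p_i}$ on the $j$-th curve of the $i$-th chain, counted from $\Gamma_0$. It is orthogonal to every curve in the chains, and
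\begin{equation}\label{star}
\Theta_{p_1,p_2,p_3}^2=\Theta_{p_1,p_2,p_3}\cdot\Gamma_0=1-\frac1{p_1}-\frac1{p_2}-\frac1{p_3}.
\end{equation}
\end{setup}

\begin{prop}\label{boundary}
There is an lc boundary $\Theta$ supported in $D_0$ such that $A_0:=K_{F_0}+\Theta$ is nef and
$$A_0^2\ge\frac1{42},\qquad A_0\cdot C\ge\frac17\quad\text{for every moving curve }C.$$
It can be chosen so that either $A_0^2>\frac1{42}$ or the following holds.

$(*)$ $F_0$ is a K3 surface, a connected component $T$ of $D_0$ is a configuration $T_{2,3,7}$, and $\Theta=\Theta_{2,3,7}$.
\end{prop}

The proof occupies \ref{k2}, \ref{k1} and \ref{k0}.

\begin{setup}\label{k2}{\bf The case $\kappa(F)=2$.}
Take $\Theta=0$. Both $K_{F_0}^2$ and $K_{F_0}\cdot C$ are positive integers.
\end{setup}

\begin{setup}\label{k1}{\bf The case $\kappa(F)=1$.}
Let $\Phi$ be a general fibre of the elliptic fibration. By the canonical bundle formula, $K_{F_0}\equiv\delta\Phi$, where $\delta>0$ is an integer $\ge-2$ plus a sum of terms $1-\frac1{m_i}$. Hence $\delta\ge\frac1{42}$.

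Since $D_0$ is big, it has a component $\Gamma$ with $d:=\Gamma\cdot\Phi\ge1$. The multiplicities of $\Gamma$ are at most $d$. Put $t:=\min\{\frac1d,\frac13\}$ and $\Theta:=t\Gamma$, which is lc. The number $K_{F_0}\cdot\Gamma=\delta d$ is a positive integer, so $\Gamma^2\ge-2-\delta d\ge-3\delta d$. Thus $A_0\cdot\Gamma\ge(1-3t)\delta d\ge0$. It follows that $A_0$ is nef and
$$A_0^2=t\delta d+tA_0\cdot\Gamma.$$
This is at least $\frac13$ if $d\le3$, and is greater than $\delta$ if $d\ge4$. A moving curve $C$ either is a fibre, and then $A_0\cdot C=td\ge\frac13$, or satisfies $A_0\cdot C\ge K_{F_0}\cdot C\ge1$.
\end{setup}

\begin{setup}\label{k0}{\bf The case $\kappa(F)=0$.}
Here $A_0\equiv\Theta$, and $\Gamma^2=2p_a(\Gamma)-2$ for every irreducible curve $\Gamma$.
\medskip

Case 1. Some component $\Gamma$ of $D_0$ has $\Gamma^2>0$.

Let $\mu$ be the largest multiplicity of a point of $\Gamma$, and put $\Theta:=\frac1\mu\Gamma$. We have $\Gamma^2\ge\max\{2,\mu^2-\mu-2\}$. Hence $\Gamma^2\ge\frac13\mu^2$ and $\Gamma^2\ge\mu$. In particular $\Theta^2\ge\frac13$. A moving curve $C$ is algebraically equivalent to an effective divisor through a point of multiplicity $\mu$ on $\Gamma$. Whether or not this divisor contains $\Gamma$, we get $C\cdot\Gamma\ge\mu$. So $\Theta\cdot C\ge1$.
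\medskip

In each remaining case we construct a nef and big $\Theta$ whose nonzero coefficients are at least $\frac17$. A moving curve $C$ is nef, and $\Theta\cdot C>0$ by the Hodge index theorem. So $\Theta\cdot C\ge\frac17$ holds automatically. We assume from now on that all components of $D_0$ have square $0$ or $-2$.
\medskip

Case 2. Two distinct components $\Gamma_1,\Gamma_2$ of $D_0$ meet, and $\Gamma_1^2=0$.

Both curves have arithmetic genus at most 1, so their log canonical thresholds are at least $\frac56$. Thus $\Theta:=\frac12\Gamma_1+\frac14\Gamma_2$ is lc. We have $\Theta\cdot\Gamma_1\ge\frac14$ and $\Theta\cdot\Gamma_2\ge0$. So $\Theta$ is nef and $\Theta^2\ge\frac18$.
\medskip

Case 3. Two $(-2)$-curves $\Gamma_1,\Gamma_2\subset D_0$ satisfy $\Gamma_1\cdot\Gamma_2\ge3$.

Then $\Theta:=\frac12(\Gamma_1+\Gamma_2)$ is lc and nef, and $\Theta^2\ge\frac12$.
\medskip

Case 4. None of the above holds.

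Since $D_0$ is big, it has a connected component whose intersection form is not negative semidefinite. This component consists of $(-2)$-curves with pairwise intersection numbers at most 2. It is neither a Dynkin diagram nor an extended Dynkin diagram, so it properly contains an extended Dynkin diagram. Let $\Phi$ be the primitive effective isotropic divisor supported on this diagram. By connectedness there is a further $(-2)$-curve $\Gamma\subset D_0$ with $e:=\Gamma\cdot\Phi\ge1$.

Put $c:=\frac14$ in type $\widetilde E_7$, $c:=\frac16$ in type $\widetilde E_8$, and $c:=\frac13$ otherwise. Then $c\Phi$ is lc. Indeed, in type $\widetilde A$ the divisor $\Phi$ has multiplicity at most 3 at every point. In types $\widetilde D$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ it has snc support and its largest coefficient is $2$, $3$, $4$, $6$ respectively.

If $ce\ge\frac13$, take $\Theta:=\frac67c\,\Phi+\frac17\Gamma$. This is lc, and it is nef because $\Theta\cdot\Gamma=\frac17(6ce-2)\ge0$. Moreover
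$$\Theta^2\ge\frac{6c}7\,\Phi\cdot\Theta=\frac{6ce}{49}\ge\frac2{49}>\frac1{42}.$$

If $ce<\frac13$, then $e=1$ and the type is $\widetilde E_7$ or $\widetilde E_8$. So $\Gamma$ meets $\Phi$ transversally in one component of coefficient 1, and $T:=\Gamma\cup\Supp\Phi$ is a configuration $T_{2,4,5}$ or $T_{2,3,7}$. Take $\Theta:=\Theta_{2,4,5}$ or $\Theta_{2,3,7}$. It is lc, and by \eqref{star} it is nef with square $\frac1{20}$ or $\frac1{42}$.

It remains to examine $T_{2,3,7}$. Suppose that another component $\Gamma'$ of $D_0$ meets $T$. Since $(F_0,\Theta)$ is plt, $\Theta+\eta\Gamma'$ is lc for small $\eta>0$. This divisor is nef, has square greater than $\frac1{42}$, and still has degree at least $\frac17$ on moving curves. So we may assume that $T$ is a connected component of $D_0$.

Abelian and bielliptic surfaces contain no rational curves. On an Enriques surface, $\Phi$ or $2\Phi$ would be a fibre of an elliptic pencil. Multiple fibres are not of type $\widetilde E_8$, and the class of a full fibre is divisible by 2 (see \cite[V.7 and VIII.17]{BHPV}). This contradicts $\Gamma\cdot\Phi=1$. Hence $F_0$ is a K3 surface and $(*)$ holds. Proposition \ref{boundary} is proved.\qed
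\end{setup}

The next lemma is a Reider type statement, of the kind studied by Sakai \cite{Sak2} and Langer \cite{Lan}. We give a proof by Sakai's method, since the constants leave no margin.

\begin{lem}\label{reider}
Let $F$ be a smooth projective surface. Let $A$ be a nef $\bQ$-divisor with $A^2\ge\frac1{42}$ and $A\cdot C\ge\frac17$ for every moving curve $C$. Let $N$ be an integral divisor with $N\equiv tA+\Sigma$, where $t>20$ is rational and $\Sigma$ is an effective $\bQ$-divisor. Then $|K_F+N|$ gives a birational map.
\end{lem}
\begin{proof}
It is enough to separate any two distinct points $p_1,p_2$ which lie neither on $\Supp\Sigma$ nor on one of the countably many non-moving curves. Let $\mu:F'\to F$ be their blow-up, with exceptional curves $e_1,e_2$. Put $Q:=tA$, so that $Q^2>\frac{400}{42}>8$, and
$$Q':=\mu^*Q-2e_1-2e_2,\quad N':=\mu^*N-2e_1-2e_2,\quad \Sigma':=\mu^*\Sigma.$$
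Since $Q'^2>0$ and $Q'\cdot\mu^*Q>0$, the divisor $Q'$ is big. Let $Q'=P+U$ be its Zariski decomposition, with positive part $P$. By \ref{known}(3),
$$H^1(F',K_{F'}+N'-\lfloor U+\Sigma'\rfloor)=0.$$
Choose a minimal integral divisor $G$ with $0\le G\le\lfloor U+\Sigma'\rfloor$ and $H^1(F',K_{F'}+N'-G)=0$. Then
\begin{equation}\label{minimal}
(N'-G)\cdot C\le0\quad\text{for every component }C\text{ of }G.
\end{equation}
Otherwise $H^1(C,\omega_C(N'-G))=0$, and $G-C$ would have the same vanishing property.

Write $G-\Sigma'=G^+-G^-$, where $G^\pm\ge0$ have no common component. Then $G^+\le U$ and $G^+\le G$. As $N'-G\equiv Q'-G^++G^-$, inequality \eqref{minimal} gives
\begin{equation}\label{negative}
(Q'-G^+)\cdot G^+\le0.
\end{equation}
Write $G^+=\mu^*\Gamma-k_1e_1-k_2e_2$ and put $x:=Q\cdot\Gamma$. By the Hodge index theorem and \eqref{negative},
\begin{equation}\label{two}
x-\frac{x^2}{Q^2}\le(Q-\Gamma)\cdot\Gamma\le k_1(2-k_1)+k_2(2-k_2)\le2.
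\end{equation}
Also $(Q'-2G^+)^2\ge Q'^2>0$ by \eqref{negative}, and $(Q'-2G^+)\cdot P=P^2>0$. So $Q'-2G^+$ is big. Intersecting with $\mu^*Q$ gives $x<\frac12Q^2$.

Suppose that a component of $\mu_*G$ passes through $p_1$ or $p_2$. It is moving and does not lie in $\Sigma$, so its coefficient in $\Gamma$ is at least 1. Hence $x>\frac{20}7$. The function $x-x^2/Q^2$ is increasing for $x<\frac12Q^2$, and therefore
$$x-\frac{x^2}{Q^2}>\frac{20}7-\frac{400}{49}\cdot\frac{42}{400}=2.$$
This contradicts \eqref{two}. So $\mu_*G$ misses $p_1$ and $p_2$.

If $e_i$ occurred in $G$ with coefficient $j>0$, we would now have $(N'-G)\cdot e_i=2+j$, contrary to \eqref{minimal}. Thus $G=\mu^*\mu_*G$, and the vanishing that defines $G$ reads
$$H^1\big(F,\cO_F(K_F+N-\mu_*G)\otimes\mathcal I_{\{p_1,p_2\}}\big)=0.$$
Hence $|K_F+N|$ separates $p_1$ and $p_2$.
\end{proof}

\begin{setup}\label{proof1}{\bf Proof of Theorem \ref{nfold}(1).}
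Choose algebraically independent sections $f_0,\dots,f_k\in H^0(X,L)$ with $k=n-2$. In \ref{setting} we then have $r=2$ and $\sigma=n-1$. The volume bound is \eqref{volume}.

Put $A:=\varepsilon^*A_0$, with $A_0$ as in Proposition \ref{boundary}. By \eqref{below} and Proposition \ref{key}, $\sigma H_F-A$ is $\bQ$-linearly equivalent to an effective divisor. So \eqref{restr} gives
$$J_m|_F-K_F\equiv\frac{m-k}\sigma A+(\text{an effective $\bQ$-divisor}).$$
If $m\ge21\sigma$, then $m-k\ge20\sigma+1$. By Lemma \ref{reider} and \ref{lift}, the map $\varphi_m$ is birational. Sharpness is shown in Example \ref{fermat} below.\qed
\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{nfold}(2).}
The coordinate ring of such a hypersurface has volume $\frac{42\sigma}{6\sigma\cdot14\sigma\cdot21\sigma}=\frac1{42\sigma^2}$. Conversely, assume $L^n=\frac1{42\sigma^2}$. Keep the notation of \ref{proof1} and write $R:=R(X,L)$.
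\medskip

Step 1. The fibre.

We have
$$\frac1{42}=\sigma^2L^n\ge(\sigma H_F)^2\ge\sigma H_F\cdot A\ge A^2\ge\frac1{42}.$$
So we are in the situation $(*)$, and $\sigma Z_F\equiv\varepsilon^*\Theta$ by the Hodge index theorem. Write $\sigma\varepsilon_*Z_F=\Theta'+\Theta''$, where $\Theta'$ is supported in $T$ and $\Theta''\ge0$ is disjoint from $T$. The intersection matrix of $T$ is nondegenerate, so $\Theta'=\Theta$. Then $\Theta''\equiv0$, so $\Theta''=0$. Now $\sigma Z_F-\varepsilon^*\Theta$ is exceptional and numerically trivial, hence zero. Also $E_F=K_{F/F_0}$, as this is the only effective $\bQ$-divisor $\bQ$-linearly equivalent to $K_F$.

Put $t:=\frac{m-k}\sigma$. The pair $(F_0,\up{t\Theta}-t\Theta)$ is klt, so \eqref{restr} gives
$$J_m|_F=K_{F/F_0}+\up{\varepsilon^*(t\Theta)}\ge\varepsilon^*\up{t\Theta}.$$
By \eqref{onto}, every rational function in $H^0(F_0,\up{t\Theta})$ is the restriction of a function in $H^0(X,mG_0)$.
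\medskip

Step 2. Two more sections.

Let $\Phi$ be the divisor of type $\widetilde E_8$ inside $T$. Its coefficients are $6$ on $\Gamma_0$, and $(3)$, $(4,2)$, $(5,4,3,2,1,0)$ on the three chains. Thus $\Phi\le6\Theta$ and $\Theta\cdot\Phi=\frac17$. Since $F_0$ is a K3 surface, $|\Phi|$ is an elliptic pencil.

For $m=6\sigma$ we have $t>5$. Then all coefficients of $\Phi-t\Theta$ are less than 1, so $\Phi\le\up{t\Theta}$. We obtain $u_1\in H^0(X,6\sigma G_0)$ whose restriction to $F$ defines the elliptic pencil.

For $m=14\sigma$ we have $t>13$ and $\Phi+\up{(t-6)\Theta}\le\up{t\Theta}$. By \ref{known}(3), $H^1(F_0,\up{(t-6)\Theta})=0$. So $|\Phi+\up{(t-6)\Theta}|$ cuts out a complete linear system on a general member of $|\Phi|$. Its degree is at least $\frac{t-6}7>1$. We obtain $u_2\in H^0(X,14\sigma G_0)$ which is not constant on a general member of $|\Phi|$.

The functions $f_1/f_0,\dots,f_k/f_0,u_1,u_2$ are therefore algebraically independent. Put $y:=u_1f_0^{6\sigma}$ and $z:=u_2f_0^{14\sigma}$. Then $\Lambda:=\bC[f_0,\dots,f_k,y,z]$ is a polynomial subring of $R$ in $n+1$ variables.
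\medskip

Step 3. The ring.

Let $R'$ be the integral closure of $\Lambda$ in the fraction field of $R$. It is a graded subring of the normal ring $R$, and a finite $\Lambda$-module of rank
$$d=[\bC(X):\bC(f_1/f_0,\dots,f_k/f_0,u_1,u_2)].$$
Since $X$ is not rational, $d\ge2$. Comparing Hilbert functions gives $\frac d{6\sigma\cdot14\sigma}\le L^n$. So $d=2$, and $R'$ and $R$ have the same volume.

We claim that $R=R'$. For sufficiently divisible $m$, the subspace $R'_m\subset H^0(X,mL)$ defines the birational map $X\dashrightarrow X':=\operatorname{Proj}R'$. On a common resolution, write the pull-back of $mL$ as $H'+\Sigma$, where $H'$ is the pull-back of a very ample divisor on $X'$ and $\Sigma\ge0$ is the fixed part. Both $H'$ and $H'+\Sigma$ are nef, and they have the same volume. Hence $\Sigma\cdot H'^{\,n-1}=0$, so $\Sigma$ is exceptional over $X'$. It is also nef over $X'$, so $\Sigma=0$ by the negativity lemma. Thus $R'_m$ has no base points on $X$. As $L$ is ample, $R$ is integral over $R'$. The claim follows.

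The trace splits $R$ as the sum of $\Lambda$ and a graded reflexive $\Lambda$-module of rank one, which is free. So $R=\Lambda[w]/(w^2-p)$, where $p\in\Lambda$ is homogeneous and square-free. The space $\operatorname{Proj}\Lambda$ is well formed, because $\sigma\ge2$, and its weights add up to $21\sigma$. The Hurwitz formula gives $K_X\sim_{\bQ}(\deg w-21\sigma)L$. Therefore $\deg w=21\sigma$.\qed
\end{setup}

\begin{exmp}\label{fermat}
Let $\sigma=n-1\ge2$, and consider
$$X=\{x_1^{42\sigma}+\dots+x_\sigma^{42\sigma}+y^7+z^3+w^2=0\}\subset\bP(1,\dots,1,6\sigma,14\sigma,21\sigma).$$
It is well formed and quasi-smooth, and its degree is the sum of the weights. So $K_X\sim0$. Being klt and Gorenstein, $X$ is canonical. For $L=\cO_X(1)$ we have $h^0(L)=n-1$, $\dim\varphi_1(X)=n-2$ and $L^n=\frac1{42\sigma^2}$. No section of degree less than $21\sigma$ involves $w$. Hence $n_0(L)=21\sigma$.
\end{exmp}

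\section{\bf The case $h^0(L)\ge3$ and the proof of Theorem \ref{main}}

In this section $n=3$ and $h:=h^0(X,L)\ge3$. Let $W\subset\bP^{h-1}$ be the closure of the image of $\varphi_1$. It is nondegenerate, so $\deg W\ge h-\dim W$. If $k:=\dim W\le2$, we apply \ref{setting} to $k+1$ general sections of $L$. They define a projection $W\to\bP^k$ of degree $\deg W$. So the general fibre of $\psi$ has $a\ge\deg W$ connected components.

\begin{setup}\label{d3}{\bf The case $\dim W=3$.}
Here $h\ge4$ and $L^3\ge\deg W\ge h-3>\frac{3h-7}{42}$. Applying \ref{lift} to three algebraically independent sections gives $n_0(L)\le9$.
\end{setup}

\begin{setup}\label{d2}{\bf The case $\dim W=2$.}
Here $r=1$ and $\sigma=3$. By \eqref{volume}, $L^3\ge\frac{h-2}3>\frac{3h-7}{42}$. By \ref{lift}, $n_0(L)\le9$.
\end{setup}

\begin{setup}\label{d1}{\bf The case $\dim W=1$.}
Let $q:Y\to B$ be the fibration in the Stein factorisation of $\psi$, and let $b$ be the genus of $B$. Then $F$ is a very general fibre of $q$, and $M=q^*\mathfrak d$ with $\deg\mathfrak d=a\ge h-1\ge2$. If $a=2$, then $W$ is a conic and $B\cong W$. So $a\ge3$ whenever $b>0$.

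By \ref{known}(2), if $\ell\ge1$ and $\mathfrak e$ is a divisor on $B$ with $\ell(2b-2)+\deg\mathfrak e\ge2b$, then the restriction
\begin{equation}\label{pencil}
H^0(Y,\ell(K_Y+D)+q^*\mathfrak e)\longrightarrow H^0(F,\ell(K_F+D_F))
\end{equation}
is surjective.
\end{setup}

\begin{lem}\label{noether}
In the situation of \ref{d1}, one has $L^3\ge\frac{3a-4}{42}\ge\frac{3h-7}{42}$.
\end{lem}
\begin{proof}
Since $E$ is exceptional and $\pi_*D\le\pi_*Z$, there is an integral divisor $Z'\ge E+D$, supported in $D$, with $\pi_*Z'=\pi_*Z$. Let $F=q^{-1}(p)$. For integers $m\ge1$ and $j\le ma$ put
$$\mathfrak d_j:=m\mathfrak d-(ma-j)p,\qquad V_j:=H^0(Y,mZ'+q^*\mathfrak d_j).$$
Then $\deg\mathfrak d_j=j$ and $V_{ma}\subset H^0(X,mG_0)$. The quotient $V_j/V_{j-1}$ is the image of $V_j$ under restriction to $F$.

Let $\ell$ be a positive multiple of $I$ with $\ell\le m$ and $2\ell+2b\le j$. Then \eqref{pencil} is surjective for $\mathfrak e=\mathfrak d_j$. Moreover $\ell(K_Y+D)\sim\ell(E+D)$, and the effective divisor $mZ'-\ell(E+D)$ does not contain $F$. Using Lemma \ref{logvol}, we get
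$$\dim V_j/V_{j-1}\ge h^0(F,\ell(K_F+D_F))\ge\frac{\ell^2}{84}-o(\ell^2).$$
For all but a bounded number of $j\in[0,ma]$ we can take $\ell=\min\{m,\frac j2\}-O(1)$. Sum over $j$ and let $m\to\infty$. This gives
$$L^3\ge\frac6{84}\int_0^a\min\Big\{1,\frac t2\Big\}^2dt=\frac1{14}\Big(a-\frac43\Big).\qedhere$$
\end{proof}

\begin{lem}\label{twentyone}
In the situation of \ref{d1}, one has $n_0(L)\le21$.
\end{lem}
\begin{proof}
Take $N:=K_Y+D+M$. We have $\pi_*(E+D+M)\le G_0\sim L$. Since $a\ge2$, the map \eqref{pencil} is surjective for $\mathfrak e=\ell\mathfrak d$ and all $\ell\ge1$. So Lemma \ref{compare} applies with $s=1$. Hence $H_F-A$ is $\bQ$-linearly equivalent to an effective divisor, where $A=\varepsilon^*A_0$ is as in \ref{proof1}.

Put $\nu:=1$ if $b=0$ and $\nu:=2$ if $b>0$. Then $\nu<a$. Let $m\ge21$ and $t:=m-\frac\nu a>20$, and set
$$J:=mM+\up{tZ+E}.$$
Then $H^0(Y,J)\subset H^0(X,mG_0)$. For distinct very general fibres $F_1,\dots,F_\nu$ of $q$,
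$$J-\sum_iF_i-K_Y\equiv tH+\Delta,$$
where $\Delta$ is supported in $D$ and has coefficients in $[0,1)$. By \ref{known}(3), the map $H^0(Y,J)\to\bigoplus_iH^0(F_i,J|_{F_i})$ is surjective. By Lemma \ref{reider}, each $J|_{F_i}$ gives a birational map.

Thus $\varphi_m$ is birational on a very general fibre. If $b>0$, it separates very general fibres by the surjectivity just proved. If $b=0$, the fibres are already separated by $H^0(Y,M)\subset H^0(X,mG_0)$. Hence $\varphi_m$ is birational.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{main}.}
Statements (1) and (2) are Theorem \ref{nfold} and Example \ref{fermat} for $n=3$. The inequalities in (3) follow from \ref{d3}, \ref{d2} and Lemmas \ref{noether} and \ref{twentyone}. They are attained in Example \ref{line}.\qed
\end{setup}

\begin{exmp}\label{line}
Let $(\bC^*)^2$ act on $(\bC^2\setminus0)\times(\bC^4\setminus0)$ with weights
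$$\begin{array}{cc|cccc}
s_0&s_1&u&y&z&w\\ \hline
1&1&-2&0&0&0\\
0&0&1&6&14&21
\end{array}$$
The quotient is a $\bP(1,6,14,21)$-bundle over $\bP^1$. Let $X$ be the hypersurface
$$u^{42}(s_0^{84}+s_1^{84})+y^7+z^3+w^2=0.$$
Its preimage in $(\bC^2\setminus0)\times(\bC^4\setminus0)$ is smooth. The stabilisers are finite, and they are trivial outside the codimension 2 subset $\{u=yzw=0\}$ of this preimage. The degree $(0,42)$ of the equation is the sum of the weights. So $X$ has quotient singularities and $K_X\sim0$. In particular $X$ is canonical.

Let $S$ and $P$ be the Weil divisor classes of degrees $(1,0)$ and $(0,1)$. The sections $u^{42}s_i^{84},y^7,z^3,w^2$ of $42P$ have no common zero, so $P$ is nef. A general fibre is a surface $X_{42}\subset\bP(1,6,14,21)$, so $P^2\cdot S=\frac1{42}$. The divisor $\{u=0\}$ has class $P-2S$. It is the product of $\bP^1$ and a curve, and $P$ is pulled back from that curve. Hence $P^2\cdot(P-2S)=0$ and $P^3=\frac2{42}$.

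For $h\ge3$, the divisor $L:=P+(h-3)S$ is nef and big, with
$$L^3=\frac{2+3(h-3)}{42}=\frac{3h-7}{42}.$$
It has the $h$ independent sections $us_0^is_1^{h-1-i}$. So $h^0(L)=h$, by the inequality of Theorem \ref{main}(3). On a general fibre, no section of $\cO(20)$ involves $w$. Thus $\varphi_{20}$ is not birational, and $n_0(L)=21$.
\end{exmp}

\section{\bf An application to the conjecture of Esser, Totaro and Wang}

\begin{setup}{\bf The conjecture.}
Let $s_0=2$, $s_1=3$, $s_2=7$, $s_3=43,\dots$ be Sylvester's sequence, given by $s_{i+1}=s_i(s_i-1)+1$. Put $d:=(2s_n-3)(s_n-1)$. By \cite[Section 3.1]{ETW}, a general hypersurface
$$X_d\subset\bP(d/s_0,\dots,d/s_{n-1},s_n-1,s_n-2)$$
is a Calabi--Yau $n$-fold with canonical singularities. The conjecture states that $\cO(1)$ has the least volume among all ample Weil divisors on such $n$-folds.

Let $n\ge3$. The first three weights are $d/2$, $d/3$ and $d/7$. Denote the others by $a_0,\dots,a_{n-2}$. Their greatest common divisor is 1 and their sum is $\sigma=d/42$. The corresponding coordinates are algebraically independent on $X_d$, and
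$$\vol(\cO(1))=\frac{d}{(d^3/42)\,a_0\cdots a_{n-2}}=\frac1{42\,a_0\cdots a_{n-2}\,\sigma^2}.$$
So equality holds in Theorem \ref{weights} with $k=n-2$.
\end{setup}

\begin{cor}\label{etw}
Let $(X,L)$ be a polarised Calabi--Yau 3-fold. If $R(X,L)$ has algebraically independent homogeneous elements of positive degrees $a_0$ and $a_1$, then
$$\vol(L)\ge\frac1{42\operatorname{lcm}(a_0,a_1)\,(a_0+a_1)^2}.$$
In particular, if $a_0,a_1\le42$, then $\vol(L)\ge\frac1{498240036}$, and this bound is sharp.
\end{cor}
\begin{proof}
The first statement is Theorem \ref{weights} with $n=3$ and $k=1$. Let $a_0,a_1\le42$. Then $\operatorname{lcm}(a_0,a_1)(a_0+a_1)^2$ is at most $41\cdot42\cdot83^2$ if $a_0\ne a_1$, and at most the smaller number $42\cdot84^2$ if $a_0=a_1$. Finally $41\cdot42^2\cdot83^2=498240036$. Equality holds for $X_{3486}$, with $(a_0,a_1)=(41,42)$.
\end{proof}

\begin{rem}
Corollary \ref{etw} does not settle the conjecture for 3-folds. It shows that in any counterexample the sections of degree at most 42 generate an algebra of dimension at most one.

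In higher dimension, Koll\'ar's conjecture on minimal volumes (see \cite[Section 1]{ETW}) predicts $c_{n-2}=(s_n-1)^{-(n-2)}$. If this holds, then Theorem \ref{weights} with $k=1$ and $(a_0,a_1)=(s_n-2,s_n-1)$ gives exactly the volume of $X_d$ as the lower bound.
\end{rem}

\end{document}
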